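\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\sect}[2]{\bigskip{\bf #1.\,\,\, #2}\,\,\,}

\begin{document}

\centerline{\bf A short proof of the Dushistova--Moshchevitin theorems}
\centerline{\bf on the derivative of the function $?(x)$}
\vskip+1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

Let $x=[0;a_1,a_2,...]$ be irrational. Dushistova and Moshchevitin showed that the Minkowski function has derivative $+\infty$ at $x$ when the upper limit of $\frac{a_1+...+a_t}{t}$ is less than $\kappa_1=1.388^+$, and derivative $0$ when the lower limit is greater than $\kappa_2=4.401^+$. They also showed that neither constant can be improved, and that the derivative is $+\infty$ when no partial quotient exceeds $4$. We give short proofs of all these statements. No extremal problem for continuants is solved and no computer is used. The constant $\kappa_2$ comes from the norm of a symmetric $2\times2$ matrix and the concavity of one function. Partial quotients bounded by $4$ are handled by the linear form $3q_t+q_{t-1}$.
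\vskip+0.5cm

\sect{1}{The function $?(x)$.}
Minkowski's question mark function \cite{MI} is the continuous increasing function on $[0,1]$ which fixes $0$ and $1$, and whose value at the mediant of two neighbouring Farey fractions is the arithmetic mean of its values at these fractions. This rule gives at once
\begin{equation}
?(1/m)=2^{1-m}\quad(m=1,2,...),\qquad ?(1-u)=1-{?(u)}. \label{basic}
\end{equation}
The only other fact about the function that we use is the classical expansion of Denjoy \cite{DE} and Salem \cite{SA},
\begin{equation}
?([0;a_1,a_2,...])=\sum_{k=1}^\infty\frac{(-1)^{k+1}}{2^{a_1+...+a_k-1}}. \label{series}
\end{equation}

\sect{2}{Notation and constants.}
Throughout, $x=[0;a_1,a_2,...]\in(0,1)$ is irrational and $p_t/q_t$ are its convergents. Thus $q_{-1}=0$, $q_0=1$ and $q_t=a_tq_{t-1}+q_{t-2}$. Put
$$
S_t=a_1+...+a_t,\qquad R_t=\frac{q_t^2}{2^{S_t}}.
$$
As in \cite{DM}, let
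$$
\lambda_j=\frac{j+\sqrt{j^2+4}}{2},\qquad L_j=\log\lambda_j-\frac{j\log2}{2},
$$
$$
\kappa_1=\frac{2\log\lambda_1}{\log2}=1.388^+,\qquad
\kappa_2=\frac{4L_5-5L_4}{L_5-L_4}=4.401^+.
$$
Since $\lambda_j^2=j\lambda_j+1$, we have $j<\lambda_j<j+1/j$. In particular $\lambda_4>4$ and $\lambda_5<4\sqrt2$. So $L_4>0>L_5$ and $4<\kappa_2<5$. We write $c=L_4-L_5>0$.

\sect{3}{Earlier results.}
Parad\'{\i}s, Viader and Bibiloni \cite{PVB} found the value of $?'(x)$, assuming that it exists, when the averages $S_t/t$ stay below $\kappa_1$ or above $5.319^+$ in the limit. Dushistova and Moshchevitin \cite{DM} removed the assumption of existence and obtained the sharp constants. Their results are Theorems 1--3 below.

In \cite{DM} the difference quotients of $?$ are estimated by a case analysis in the Stern--Brocot sequences. Theorem 2 is then derived from Kan's theorem \cite{KAN} on the ordering of partial quotients which maximizes a continuant, followed by a maximization over a polytope. Theorem 3 is reduced to the partial quotients $1$ and $4$, after which all words of lengths $23$ and $24$ in these digits are checked by computer.

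Dushistova, Kan and Moshchevitin \cite{DKM} proved refined versions of the theorems by studying how a continuant changes under unit variations of its entries and reversals of blocks. Finer estimates for $S_t-\kappa_1t$ and $S_t-\kappa_2t$ were obtained later, see \cite{KAN2,GK,G1,G2}. We do not reprove those estimates.

\sect{4}{The theorems.}
Each assertion about the value of $?'(x)$ includes the existence of the derivative, finite or infinite.

\medskip
{\bf Theorem 1.}\,\,\,{\it

1. If $\limsup_{t\to\infty}S_t/t<\kappa_1$, then $?'(x)=+\infty$.

2. Given $\varepsilon>0$, one can find a quadratic irrational $x$ with $\lim_{t\to\infty}S_t/t\le\kappa_1+\varepsilon$ and $?'(x)=0$.}

\medskip
{\bf Theorem 2.}\,\,\,{\it

1. If $\liminf_{t\to\infty}S_t/t>\kappa_2$, then $?'(x)=0$.

2. Given $\varepsilon>0$, one can find a quadratic irrational $x$ with $\lim_{t\to\infty}S_t/t\ge\kappa_2-\varepsilon$ and $?'(x)=+\infty$.}

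\medskip
{\bf Theorem 3.}\,\,\,{\it If $a_t\le4$ for every $t$, then $?'(x)=+\infty$.}

\medskip
We keep the plan of \cite{DM}, which is to compare $q_t^2$ with $2^{S_t}$, and our periodic examples are adapted from that paper. The simplification lies in the proofs of the estimates. Inequality (\ref{upper}) below is obtained in \cite{DM}, up to a constant factor, from Kan's theorem; here it is a bound for the norm of a product of matrices. Concavity takes the place of the polytope. Criteria like our Lemma 2 are known, in sharper form, from Kesseb\"ohmer and Stratmann \cite[Section 5]{KS} and from \cite[Section 6]{DKM}; we get what is needed from the classical self-similarity of $?$, without the case analysis. Finally, four inequalities between small fractions replace both the reduction and the computation in Theorem 3. Bounding matrix products from above by a norm, and from below by a positive functional on an invariant cone, is a standard device in the theory of joint spectral characteristics, see \cite{GP}.

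\sect{5}{Three inequalities.}

\medskip
{\bf Lemma 1.}\,\,\,{\it

1. For every $t$ one has $q_t\le\lambda_{a_1}\cdots\lambda_{a_t}$, that is,
\begin{equation}
R_t\le\exp\bigl(2(L_{a_1}+...+L_{a_t})\bigr). \label{upper}
\end{equation}

2. If $k,l\ge0$ and $a_{k+1},...,a_{k+l}\ge j\ge1$, then
\begin{equation}
q_{k+l}\ge\lambda_j^{l-1}q_k. \label{lower}
\end{equation}

3. For every positive integer $j$ one has
\begin{equation}
L_j\le c(\kappa_2-j),\quad\text{with equality for }j=4,5. \label{chord}
\end{equation}
}

{\bf Proof.} 1. The matrix $A_j=\left(\begin{smallmatrix}j&1\\1&0\end{smallmatrix}\right)$ is symmetric with eigenvalues $\lambda_j$ and $-1/\lambda_j$. So its Euclidean operator norm is $\lambda_j$. The number $q_t$ is the upper left entry of $A_{a_1}\cdots A_{a_t}$, hence does not exceed the product of the norms.

2. This is clear for $l=0,1$. Induction on $l$ gives the rest, because $q_{k+l}\ge jq_{k+l-1}+q_{k+l-2}$ and $j\lambda_j+1=\lambda_j^2$.

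3. As a function of real $z>0$, the quantity $L_z$ has the decreasing derivative $(z^2+4)^{-1/2}-\frac12\log2$, so it is strictly concave. By the definitions of $c$ and $\kappa_2$, the line $c(\kappa_2-z)$ meets its graph at $z=4$ and $z=5$. Therefore $L_z\le c(\kappa_2-z)$ outside the interval $(4,5)$, and this interval contains no integer. \hfill$\square$

\sect{6}{A lemma on the existence of the derivative.}

\medskip
{\bf Lemma 2.}\,\,\,{\it

1. If $R_t\to0$, then $?'(x)=0$.

2. If $q_t^2/2^{S_{t+3}}\to\infty$, then $?'(x)=+\infty$. In particular, this is so if $R_t\to\infty$ and the partial quotients are bounded.}

\medskip
{\bf Proof.} Call $\Delta(u,v)=\frac{?(u)-{?(v)}}{u-v}$ the {\it slope} of the interval with endpoints $u\ne v$. For $t\ge1$ and $0\le u\le1$ put
$$
\varphi_t(u)=[0;a_1,...,a_{t-1},a_t+u]=\frac{p_t+up_{t-1}}{q_t+uq_{t-1}}.
$$
The interval $I_t=\varphi_t([0,1])$ has length at most $q_t^{-2}$. Its irrational points are those whose expansion begins with $a_1,...,a_t$. From (\ref{series}) and continuity we get
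\begin{equation}
?(\varphi_t(u))={?(p_t/q_t)}+(-1)^t\,2^{-S_t}\,{?(u)}. \label{self}
\end{equation}
Since $p_{t-1}q_t-p_tq_{t-1}=(-1)^t$, it follows that
\begin{equation}
\Delta(\varphi_t(u),\varphi_t(v))=\frac{(q_t+uq_{t-1})(q_t+vq_{t-1})}{2^{S_t}}\,\Delta(u,v). \label{slope}
\end{equation}
We shall prove that every irrational $y\in I_t\setminus I_{t+1}$ satisfies
\begin{equation}
\frac{q_t^2}{2^{S_{t+3}}}\le\Delta(x,y)\le18R_t. \label{both}
\end{equation}
This is enough. Indeed, $x$ is an interior point of every $I_t$, so $t\to\infty$ as $y\to x$. Rational $y$ are covered by the continuity of $\Delta(x,y)$ in $y\ne x$.

{\it The lower bound.} The convergents $p_{t+1}/q_{t+1}$ and $p_{t+2}/q_{t+2}$ lie in $I_{t+1}$ on opposite sides of $x$. As $y\notin I_{t+1}$, one of them, say $p_k/q_k$, lies between $x$ and $y$. We have $x=\varphi_k(w)$ with $w>1/(a_{k+1}+1)$. So by (\ref{self}) and (\ref{basic}),
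$$
|{?(x)}-{?(y)}|\ge|{?(x)}-{?(p_k/q_k)}|=2^{-S_k}\,{?(w)}\ge2^{-S_{k+1}}\ge2^{-S_{t+3}}.
$$
It remains to divide by $|x-y|\le q_t^{-2}$.

{\it The upper bound.} Let $J_m=[\frac1{m+1},\frac1m]$. For $u\in J_m$ we have $?(u)\le2^{1-m}\le\frac2{m+1}\le2u$. So every interval $[0,u]$ has slope at most $2$. By the symmetry in (\ref{basic}), so does every interval $[u,1]$. Now apply (\ref{slope}) to the map $u\mapsto1/(m+u)$. It shows that a subinterval of $J_m$ which shares an endpoint with $J_m$ has slope at most
$$
2\cdot\frac{(m+1)^2}{2^m}\le\frac92.
$$
Write $x=\varphi_t(u)$, $y=\varphi_t(v)$. The irrational numbers $u,v$ lie in different intervals $J_m$, since $y\notin I_{t+1}$. Hence the points $1/m$ cut the interval between $u$ and $v$ into finitely many subintervals of the kind just considered. The slope $\Delta(u,v)$ is a weighted mean of their slopes, so it is at most $9/2$. By (\ref{slope}), $\Delta(x,y)\le4R_t\Delta(u,v)\le18R_t$. \hfill$\square$

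\sect{7}{Proof of Theorem 1.}
By (\ref{lower}) with $k=0$, $j=1$ we have $q_t^2\ge\lambda_1^{2(t-1)}=2^{\kappa_1(t-1)}$. If $\limsup S_t/t<\kappa_1$, then $\kappa_1(t-1)-S_{t+3}\to+\infty$, and Lemma 2 gives statement 1.

For statement 2 take a large integer $n$, put $m=\lfloor(\kappa_1-1+\varepsilon)n\rfloor$ and
$$
x=[0;\overline{\underbrace{1,...,1}_{n},m}\,].
$$
Then $\lim S_t/t=\frac{n+m}{n+1}<\kappa_1+\varepsilon$. Since $L_1=(\kappa_1-1)\frac{\log2}2$, the sum of the numbers $L_{a_i}$ over a period is
$$
nL_1+L_m\le\log(m+1)+(1-\varepsilon n)\frac{\log2}{2}.
$$
This is negative when $n$ is large. Then $R_t\to0$ by (\ref{upper}), and $?'(x)=0$ by Lemma 2. \hfill$\square$

\sect{8}{Proof of the first statement of Theorem 2.}
Inequalities (\ref{upper}) and (\ref{chord}) give
$$
R_t\le\exp\bigl(2c(\kappa_2t-S_t)\bigr).
$$
If $\liminf S_t/t>\kappa_2$, the right-hand side tends to $0$, and $?'(x)=0$ by Lemma 2. \hfill$\square$

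\sect{9}{Proof of the second statement of Theorem 2.}
As $4<\kappa_2<5$, there are positive integers $r,s$ for which $\frac{4r+5s}{r+s}$ lies in $(\kappa_2-\varepsilon,\kappa_2)$. By the cases of equality in (\ref{chord}),
$$
\gamma=rL_4+sL_5=c\bigl(\kappa_2(r+s)-4r-5s\bigr)>0.
$$
Choose a positive integer $n$ with $e^{n\gamma}>\lambda_4\lambda_5$ and put
$$
x=[0;\overline{\underbrace{4,...,4}_{nr},\underbrace{5,...,5}_{ns}}\,].
$$
Then $\lim S_t/t=\frac{4r+5s}{r+s}>\kappa_2-\varepsilon$. Apply (\ref{lower}) to the run of fours and to the run of fives. From the beginning of one period to the beginning of the next, $R_t$ is multiplied by at least
$$
\frac{\lambda_4^{2(nr-1)}\lambda_5^{2(ns-1)}}{2^{4nr+5ns}}=\left(\frac{e^{n\gamma}}{\lambda_4\lambda_5}\right)^2>1.
$$
Inside a period it can drop only by a bounded factor, since $R_{t+1}\ge R_t/32$. Thus $R_t\to\infty$, and $?'(x)=+\infty$ by Lemma 2. \hfill$\square$

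\sect{10}{Proof of Theorem 3.}
Here $q_t\le5q_{t-1}$ for $t\ge1$. Hence $q_t\ge q_{t-1}+q_{t-2}\ge\frac65q_{t-1}$ for $t\ge2$. So for $t\ge2$ the ratio $\rho=q_{t-1}/q_t$ lies in $[\frac15,\frac56]$. Put $h_t=3q_t+q_{t-1}$. With $a=a_{t+1}$ we have
$$
\frac{h_{t+1}}{h_t}=\frac{3a+1+3\rho}{3+\rho}=3+\frac{3a-8}{3+\rho},\qquad
\frac{16}{5}\le3+\rho\le\frac{23}{6}.
$$
For $a=1,2,3,4$ this quotient is at least, respectively,
$$
\frac{23}{16}>\sqrt2,\qquad\frac{19}{8}>2,\qquad3>2\sqrt2,\qquad\frac{93}{23}>4.
$$
So there is an absolute constant $\theta>1$ such that $h_{t+1}^2\ge\theta\,2^{a_{t+1}}h_t^2$ for all $t\ge2$. Therefore $h_t^2/2^{S_t}\to\infty$. As $h_t\le4q_t$, we get $R_t\to\infty$, and $?'(x)=+\infty$ by Lemma 2. \hfill$\square$

\end{document}
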